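# Disordered Hubbard Model with Attraction: Staircase Law for the Coupling Energy of Cooper Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pair coupling energy $\Delta$ of the full attractive Hubbard model at strong disorder $W$, for finite density, any attraction and any dimension. In a sample of $n$ sites with $W^k\ll n\ll W^{k+1}$, $\Delta$ converges to the smallest gap $g_k$ that a cluster of $k$ sites can have. The first step is $g_1=|U|$, so disorder does enhance pairing in small samples. The enhancement is lost as the sample grows: in the thermodynamic limit $\Delta$ is at most the binding energy of one pair in the empty clean lattice. In three dimensions, below the two-body threshold, the gap closes as $|U|\ln W/\ln n$ over a stretched-exponential range of sizes. All results are proved.

## I. Introduction

Disorder can turn a superconducting film into an insulator [1]. The bosonic theory of this transition assumes that Cooper pairs survive it, so that unpaired electrons remain gapped on both sides [2]. Testing this assumption requires a fermionic model, and the standard choice is the disordered attractive Hubbard model.

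Lages, Benenti and Shepelyansky studied up to eight particles above a frozen Fermi sea on lattices of up to $10\times10$ sites [3]. They found that the pair coupling energy grows strongly with disorder and appears to become independent of size. Pairing of exact eigenstates, developed for localized systems by Ma and Lee [4], explains the growth: the gap should be $|U|$ divided by a localization volume. On this basis Ghosal, Randeria and Trivedi argued that the insulator has a gap for every $U<0$ [5]. Quantum Monte Carlo simulations also show a hard gap that increases at strong disorder [6].

Much less has been proved. Tian and Tang used Lieb's spin-reflection positivity [7] to bound the parity gap of a grain [8] from below, but their bound is inversely proportional to the number of levels [9]. Recently Grover proved a gap that is uniform in the volume [10]. His bound covers all fillings when $|U|$ exceeds $1+\sqrt2$ times the bandwidth, about 19 hopping units on the square lattice. Neither result gives the value of the gap or detects an enhancement by disorder.

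In this paper we find the gap at strong disorder for every $U<0$, without freezing any particles. It is a descending staircase in $\ln n/\ln W$. The enhancement found in [3] corresponds to the top step. The hard gap of [5,6] is a finite-size effect to the extent that it exceeds the two-body binding energy.

Section II defines the model and gives two inequalities. Section III computes and bounds the steps. Section IV shows that the gap of a large sample is set by one localized cluster. Section V derives the staircase, the logarithmic law and the thermodynamic limit. Section VI concludes.

## II. Model and Method

We take the hopping as the unit of energy and put $u=-U>0$. For a finite set $\Lambda\subset\mathbb Z^d$, with open boundaries,

$$
H_\Lambda=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+\sum_x(\epsilon_x-\mu)n_x-u\sum_x n_{x\uparrow}n_{x\downarrow}. \tag{1}
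$$

The $\epsilon_x$ are independent and uniform on $[-W/2,W/2]$. We write $v_x=\epsilon_x-\mu-u/2$, so that an empty, singly occupied and doubly occupied site have energies $0$, $v_x+u/2$ and $2v_x$.

Let $E_{\rm even}$ and $E_{\rm odd}$ be the lowest energies with an even and an odd number of particles, and let $E_0$ be the smaller one. The coupling energy is

$$
\Delta(\Lambda,v)=2(E_{\rm odd}-E_{\rm even}). \tag{2}
$$

Suppose the odd minimum has $N$ particles and $\mu$ makes $N\pm1$ degenerate even minima. Then (2) equals $2E(N)-E(N-1)-E(N+1)$. This is the difference between two successive jumps of the pairing energy in [3].

A single site has $\Delta=u+2|v|$. Since $\|n_x-1\|=1$, we also have

$$
|\Delta(\Lambda,v)-\Delta(\Lambda,v')|\le4\sum_x|v_x-v'_x|. \tag{3}
$$

Let $h$ be the one-particle Hamiltonian in (1) and $e_1$ its lowest eigenvalue. Let $e_2$ be the lowest energy of one up and one down particle. The two-body binding energy $b=2e_1-e_2$ is unchanged by a uniform shift of $v$.

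On the clean infinite lattice the two-body binding energy $E_b$ solves

$$
\frac1u=\int\frac{d^dp}{(2\pi)^d}\,\frac1{4\sum_i(1-\cos p_i)+E_b}
$$

when $u>u_c$, and $E_b=0$ otherwise. Here $1/u_c$ is the integral at $E_b=0$. Thus $u_c=0$ for $d\le2$, while $u_c\approx7.9$ for $d=3$.

The first inequality is the Tian–Tang bound [9]. We repeat its short proof.

**Lemma 1.** $\Delta(\Lambda,v)\ge u/|\Lambda|$. In particular every ground state is even.

*Proof.* Take a real lowest odd state, with $p$ up and $q$ down particles. Write its Schmidt decomposition as $\Psi=\sum_is_i\,a_i\otimes b_i$. The states $\Psi_a=\sum s_i\,a_i\otimes a_i$ and $\Psi_b=\sum s_i\,b_i\otimes b_i$ are even and normalized. The one-body terms cancel in the difference

$$
\langle H\rangle_\Psi-\tfrac12\big(\langle H\rangle_{\Psi_a}+\langle H\rangle_{\Psi_b}\big)
=\frac u2\sum_{x,i,j}s_is_j\big(\langle a_i|n_x|a_j\rangle-\langle b_i|n_x|b_j\rangle\big)^2 .
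$$

Keep only $i=j$ and apply Cauchy–Schwarz to the sum over $x$. The right side is at least $u(p-q)^2/(2|\Lambda|)$, and $|p-q|\ge1$. ∎

The second inequality says that pairs do not bind into larger complexes.

**Lemma 2.** $H_\Lambda\ge\frac12e_2\hat N$, where $\hat N$ is the particle number. Consequently, after the uniform shift of $v$ that makes $e_2=0$, one has $\Delta\le b$.

*Proof.* It suffices to consider a real normalized $\Psi$, with one-particle density matrices $\rho_\sigma$. Fix $x$ with $d_x=\langle n_{x\uparrow}n_{x\downarrow}\rangle>0$, and put

$$
\chi=d_x^{-1/2}c_{x\downarrow}c_{x\uparrow}\Psi,\qquad F_{yz}=\langle\chi|c_{z\downarrow}c_{y\uparrow}\Psi\rangle .
$$

A fermion operator satisfies $\|c_\downarrow(g)\|=\|g\|$. Hence $|\langle f|F|g\rangle|\le\|g\|\,\|c_\uparrow(f)\Psi\|$ for real $f,g$, which means $FF^T\le\rho_\uparrow$. Likewise $F^TF\le\rho_\downarrow$.

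The singular value decomposition of $F$ and operator monotonicity of the square root give

$$
d_x=F_{xx}^2\le\big(\sqrt{FF^T}\big)_{xx}\big(\sqrt{F^TF}\big)_{xx}\le\tfrac12\sum_\sigma(\sqrt{\rho_\sigma})_{xx}^2 .
$$

Therefore

$$
\langle H\rangle\ge\tfrac12\sum_\sigma\Big[2\,{\rm Tr}\,h\rho_\sigma-u\sum_x(\sqrt{\rho_\sigma})_{xx}^2\Big].
$$

The bracket is the energy of the two-particle wave function $(\sqrt{\rho_\sigma})_{xy}$, whose squared norm is ${\rm Tr}\rho_\sigma$. It is therefore at least $e_2{\rm Tr}\rho_\sigma$.

If $e_2=0$, the vacuum is a ground state, and so $\Delta\le2e_1=b$. ∎

## III. Pairing Gap of Small Clusters

The steps of the staircase are

$$
g_k=\inf\{\Delta(C,v):\ C\subset\mathbb Z^d\text{ connected},\ 1\le|C|\le k,\ v\in\mathbb R^C\}. \tag{4}
$$

They depend only on $d$ and $u$, and they do not increase with $k$. We put $g_0=\infty$ and $g_\infty=\lim_k g_k$. Below, $K$ and $c$ denote positive constants independent of $k$, $n$ and $W$ unless stated otherwise.

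**Theorem 1.**

(a) For every $k\ge1$, $\;u/k\le g_k\le E_b+2\pi^2d\,k^{-2/d}$. Hence $g_\infty\le E_b$.

(b) $g_1=u$ and $g_2=u/2+\sqrt{u^2/4+4}-2$. For fixed $k$, $g_k=u/k+O(u^2)$ as $u\to0$.

(c) If $d\ge3$ and $u<u_c$, a cube of side $\ell$ with a suitable constant potential $v_0\in[-u/2,2d]$ has $\Delta\le Ku/\ell^d$. Hence $g_k$ is of exact order $u/k$.

*Proof.* (a) The lower bound is Lemma 1. For the upper bound, take a cube of side $\ell=\lfloor k^{1/d}\rfloor$ with $\epsilon_x=\mu$. Then $e_1=-2d\cos\frac\pi{\ell+1}$. Confinement raises the two-body energy, so $e_2\ge-4d-E_b$. Now apply Lemma 2.

(b) The value of $g_1$ follows from the single-site formula.

For weak coupling, take a connected set of $k$ sites and let $\epsilon_x-\mu$ be the number of neighbors of $x$ in it. The lowest orbital is constant and nondegenerate. First-order perturbation theory gives $b=u/k+O(u^2)$, and Lemmas 1 and 2 finish this case.

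Let $b_0$ be the claimed value of $g_2$, and note that $b_0<u$. It is the binding energy of the symmetric dimer, so $g_2\le b_0$ by Lemma 2.

For the converse, consider any dimer. The particle-hole transformation sends $v$ to $-v$ and preserves $\Delta$, so we may assume that the odd minimum has one particle. Since $E_{\rm even}\le e_2/2$, we have $\Delta\ge b$.

Let $\phi>0$ be the normalized lowest orbital. Put $s=\phi_1\phi_2\le\frac12$ and $I=\phi_1^4+\phi_2^4\ge\frac12$. Use the trial function $\psi(x,y)=\phi_x\phi_y$ for $x=y$ and $\psi(x,y)=f\phi_x\phi_y$ for $x\ne y$. Then

$$
\langle\psi|H-2e_1+b_0|\psi\rangle=2s(1-f)^2-uI+b_0(I+2s^2f^2)\le I\big[2(1-f)^2-u+b_0(1+f^2)\big].
$$

The last bracket vanishes at $f=2/(2+b_0)$. Hence $b\ge b_0$.

(c) Use a cube with $\epsilon_x=\mu$ again, and put $q_\tau=e^{-\tau(h-e_1)}$. The diagonal $f(x)=\psi(x,x)$ of the two-body ground state is nonzero and satisfies the Birman–Schwinger equation

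$$
f(x)=u\int_0^\infty d\tau\,e^{-b\tau}\sum_yq_\tau(x,y)^2f(y).
$$

At a maximum of $|f|$ this gives $1\le u\int_0^\infty e^{-b\tau}q_{2\tau}(x,x)\,d\tau$.

Let $p(\tau)\le K\tau^{-d/2}$ be the return probability of the walk on $\mathbb Z^d$ with unit rate per bond. It satisfies $\int_0^\infty p(2\tau)\,d\tau=1/u_c$. The function $q_\tau(x,x)$ is nonincreasing in $\tau$, and it is at most $e^{\pi^2d\tau/\ell^2}p(\tau)$.

Choose $\eta>0$ with $e^\eta u<u_c$, and split the integral at $\tau_0=\eta\ell^2/(2\pi^2d)$. We obtain

$$
1\le e^\eta\frac u{u_c}+\frac ub\,e^\eta p(2\tau_0),
$$

so $b\le Ku/\ell^d$. Apply Lemma 2. The required shift produces a potential in $[-u/2,2d]$, because $-4d-u\le e_2\le0$. ∎

## IV. Pair Localization

Fix $M\ge32d$ and call a site *resonant* if $|v_x|<M$. A *resonant cluster* is a connected component of the set of resonant sites. The next theorem is deterministic, and its errors do not depend on the volume.

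**Theorem 2.** Let $\Lambda$ be finite, and suppose that all resonant clusters have at most $k$ sites. Let $\Delta_*$ be the smallest $\Delta(C,v)$ among them, with $\Delta_*=\infty$ if there are none. Then

$$
\Delta(\Lambda,v)\ge\min\{\Delta_*-1024\,d^2k/M,\ M\}. \tag{5}
$$

Conversely, for any nonempty $C\subset\Lambda$ whose neighbors in $\Lambda\setminus C$ are all nonresonant,

$$
\Delta(\Lambda,v)\le\Delta(C,v)+64\,d^2|C|/M. \tag{6}
$$

Ordinary gapped perturbation theory cannot give (5). Hopping shifts both energies in (2) by extensive amounts, and pair excitations can cost arbitrarily little.

We therefore follow the world lines of unpaired particles and resum everything else. This idea is due to Grover [10], with a bosonic precursor in [11]. In our version the lines pass through whole interacting blocks, and their tension is the many-body gap of the block. Weights let us combine blocks with very different gaps, which removes the need for large $u$.

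Partition $\Lambda$ into blocks $B$, and put $\gamma_B=\Delta(B,v)/2$. Let $\partial B$ be the set of bonds from $B$ to other blocks. For $j\in\partial B$, let $B^j$ be the block at the other end of $j$.

**Lemma 3.** Let $0<E<\min_B\gamma_B$. Suppose there are weights $w(B)>0$ such that

$$
4\sum_{j\in\partial B}w(B^j)\le\tfrac12(\gamma_B-E)\,w(B)\qquad\text{for all }B. \tag{7}
$$

Then $\Delta(\Lambda,v)\ge2E$.

*Proof.* Write $H=\sum_BH_B+\sum_jT_j$, where $T_j$ is the hopping on a bond between blocks. It has norm 2 and flips the parity of both blocks.

Let $\Pi_X$ project on the states in which exactly the blocks in $X$ are odd. It suffices to prove, for odd $|X|$ and $|X'|$, that

$$
\|\Pi_{X'}e^{-\beta(H-E_0)}\Pi_X\|\le K_\Lambda e^{-\beta E}, \tag{8}
$$

with $K_\Lambda$ independent of $\beta$. Letting $\beta\to\infty$ then gives $E_{\rm odd}\ge E_0+E$.

*Frozen blocks.* For a set $F$ of blocks, let $H_F$ be $H$ with all $T_j$ touching $F$ removed. Let $Q_F$ project on the states in which every block of $F$ is odd. It commutes with $H_F$.

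Take the product of the even ground states of the blocks in $F$ with a ground state of the rest. Each removed $T_j$ has zero expectation in this state, so $E_0\le\sum_{B\in F}E_{\rm even}(B)+E_0({\rm rest})$. It follows that

$$
\|Q_Fe^{-s(H_F-E_0)}\|\le\exp\Big(-s\sum_{B\in F}\gamma_B\Big),\qquad s\ge0. \tag{9}
$$

*Lines.* Expand the operator in (8) in its norm-convergent Dyson series in the $T_j$. A term is a history of insertions $(j,\tau)$, and it fixes the parity of every block at every time. Call a maximal time interval on which a given block is odd a *segment*.

Each insertion is an endpoint of exactly one segment in each of its two blocks. Join these two segments. The segments then form closed loops and open lines, which may run forward or backward in time.

The ends of the open lines are the points of $X\times\{0\}$ and $X'\times\{\beta\}$. Since $|X|$ is odd, at least one line crosses from time 0 to time $\beta$.

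*Resummation.* Fix the family $\Gamma$ of open lines. A history has this family exactly when it contains the insertions of $\Gamma$, the blocks are odd on the segments of $\Gamma$, and no other insertion touches those segments.

Between consecutive insertion times of $\Gamma$, the set $F$ of blocks occupied by $\Gamma$ is constant. The sum over all other insertions in such an interval is $Q_Fe^{-s(H_F-E_0)}$, where $s$ is its length. By (9), the total contribution of $\Gamma$ has norm at most

$$
2^{\#\text{insertions of }\Gamma}\prod_{\text{segments of }\Gamma}e^{-\gamma_B|s|}, \tag{10}
$$

where each segment has block $B$ and duration $|s|$.

*Sum over lines.* The bound (10) is positive and factorizes, so we may drop all constraints between lines. Orient each line, starting from time 0 if it crosses.

A line visits blocks $B_0,\dots,B_r$ with signed durations $s_0,\dots,s_r$. These sum to $\beta$ for a crossing line and to 0 otherwise. Replace each $e^{-\gamma_{B_i}|s_i|}$ by $e^{-\gamma_{B_i}|s_i|+Es_i}$. This extracts a factor $e^{-\beta E}$ from every crossing line and leaves the other lines unchanged.

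Bound the factor with $i=r$ by 1. Integrate the remaining durations using

$$
\int_{-\infty}^{\infty}e^{-\gamma|s|+Es}\,ds\le\frac2{\gamma-E}.
$$

Each step out of a block $B$ then carries the weight $4/(\gamma_B-E)$. By (7) and induction, the sum over all paths of $r$ steps from $B_0$ is at most $2^{-r}w(B_0)/\min w$. This is summable in $r$.

The number of ways to choose the starting ends, and to choose which lines cross, does not depend on $\beta$. This proves (8). ∎

*Proof of (5).* Take as blocks the resonant clusters and the individual nonresonant sites. Give clusters the weight 1 and nonresonant sites the weight $32d/M\le1$. Put

$$
E=\min\{\Delta_*/2-512\,d^2k/M,\ M/2\}.
$$

If $E\le0$, Lemma 1 already gives (5). Otherwise we check (7).

A nonresonant site has $\gamma_B\ge M$. The left side of (7) is at most $8d$, and the right side is at least $\frac12\cdot\frac M2\cdot\frac{32d}M=8d$.

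A cluster has at most $2dk$ outgoing bonds, all leading to nonresonant sites. The left side is at most $256\,d^2k/M$, which is at most $\frac12(\gamma_B-E)$. Lemma 3 now gives (5). ∎

*Proof of (6).* Let $\Psi$ be a normalized ground state and $y$ a nonresonant site. Let $D$ project on the complement of the atomic ground state of $y$, which is either empty or doubly occupied.

A product trial state shows that $H_y+H_{\Lambda\setminus y}\ge E_0+M$ on the range of $D$. The hopping at $y$ has norm at most $4d$. Applying $D$ to $(H-E_0)\Psi=0$ therefore gives

$$
\|D\Psi\|\le4d/M. \tag{11}
$$

For a bond $j$ touching $y$ we have $(1-D)T_j(1-D)=0$. Hence $|\langle T_j\rangle_\Psi|\le4\|D\Psi\|\le16d/M$. At most $2d|C|$ bonds leave $C$, so

$$
E_0(\Lambda)\ge E_{\rm even}(C)+E_0(\Lambda\setminus C)-32\,d^2|C|/M.
$$

The ground state of $\Lambda\setminus C$ is even by Lemma 1. A product trial state thus gives $E_{\rm odd}(\Lambda)\le E_{\rm odd}(C)+E_0(\Lambda\setminus C)$. Subtracting proves (6). ∎

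## V. Dependence on Size and Disorder

From now on $\Lambda$ is a cube of $n=L^d$ sites, and $\Delta$ is its random gap. Whenever $W\to\infty$, we keep $d$ and $u$ fixed and assume $|\mu+u/2|\le mW$ for a fixed $m<\frac12$.

By (11) with $M=\sqrt W$, the mean filling is then $\frac12+(\mu+u/2)/W+o(1)$. Every filling strictly between 0 and 1 is covered.

### A. The staircase

Define

$$
F_k(s)=\sum_C{\rm Vol}\{v\in\mathbb R^C:\Delta(C,v)\le s\},
$$

where the sum runs over connected sets of $k$ sites, up to translation.

**Theorem 3.** Let $W\to\infty$ and fix $k\ge1$.

(a) If $n/W^k\to\infty$ and $n/W^{k+1}\to0$, then $\Delta\to g_k$ in probability.

(b) If $n/W^k\to\lambda\in(0,\infty)$, then

$$
\mathbb P(\Delta>s)\to e^{-\lambda F_k(s)}
$$

at every continuity point $s<g_{k-1}$ of $F_k$. For $s>g_{k-1}$ this probability tends to zero.

(c) If $n$ grows faster than every power of $W$, then $\Delta\to g_\infty$ in probability.

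*Proof.* We first show that $n/W^k\to\infty$ implies $\Delta\le g_k+o(1)$ in probability. Fix $\delta>0$. Choose $C$ and $v^0$ as in (4) with $\Delta(C,v^0)<g_k+\delta$, and take $M=\sqrt W$.

Call a translate of $C$ *good* if $|v_x-v^0_x|\le\delta$ on it and its outer neighbors are nonresonant. For large $W$ this has probability at least $cW^{-k}$, where $c$ now depends on $k$ and $\delta$.

The cube contains a number of order $n$ of translates that are disjoint together with their neighbors. With probability tending to one, at least one of them is good. Then (3) and (6) give

$$
\Delta\le g_k+(4k+1)\delta+64\,d^2k/\sqrt W. \tag{12}
$$

For lower bounds, recall that at most $(2de)^r$ connected sets of $r$ sites contain a given site. Thus

$$
\mathbb P(\text{some resonant cluster has at least }r\text{ sites})\le n\,(4deM/W)^r. \tag{13}
$$

If $n/W^{k+1}\to0$, let $M\to\infty$ so slowly that (13) tends to zero for $r=k+1$. Then (5) gives $\Delta\ge g_k-o(1)$, which proves (a).

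Part (c) follows from (12) and the deterministic bound $\Delta\ge g_n\ge g_\infty$.

For (b), let $s<g_{k-1}$ and $|C|=k$. The set $\{v:\Delta(C,v)\le s\}$ is bounded. Indeed, if some $|v_x|\ge M'$ with $M'$ large, then (5) applied to $C$ with threshold $M'$ gives $\Delta(C,v)>s$.

Let $Y_s$ count the connected $k$-site subsets of $\Lambda$ with $\Delta(C,v)\le s$. Then $\mathbb EY_s\to\lambda F_k(s)$. The indicator of one subset is independent of the family of indicators of subsets disjoint from it.

In this situation the Chen–Stein theorem [12] bounds $|\mathbb P(Y_s=0)-e^{-\mathbb EY_s}|$ by two sums over overlapping subsets:

- The products of their probabilities sum to $O(nW^{-2k})$.
- The joint probabilities of distinct subsets sum to $O(nW^{-k-1})$, because two such subsets cover at least $k+1$ sites.

Both sums tend to zero.

Choose $M$ as in (a), and let $0<\delta<g_{k-1}-s$. With probability tending to one, no resonant cluster has more than $k$ sites, and every subset counted by $Y_{s+\delta}$ is a resonant cluster. Smaller clusters have gaps of at least $g_{k-1}$.

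For large $W$, Theorem 2 then shows that $Y_{s-\delta}>0$ implies $\Delta\le s$, and that $Y_{s+\delta}=0$ implies $\Delta>s$. Let $\delta\to0$. The claim for $s>g_{k-1}$ is (12) with $k-1$ in place of $k$. ∎

For example, $F_1(s)=\max(s-u,0)$. When $n\simeq\lambda W$, the gap is therefore $u$ plus an exponential variable of mean $1/\lambda$, which reflects the level spacing. The gap equals $u$ in the limit throughout $W\ll n\ll W^2$. It drops to $g_2$ once two neighboring sites can both be resonant.

### B. The logarithmic law

Theorem 2 also allows the clusters to grow with $W$.

**Theorem 4.** Fix $\alpha<\frac12$. Let $W\to\infty$ with $W^8\le n\le\exp(W^\alpha)$. With probability tending to one,

$$
\Delta\ge c\,u\,\frac{\ln W}{\ln n}.
$$

If $d\ge3$ and $u<u_c$, then also $\Delta\le Ku\ln W/\ln n$ with probability tending to one.

*Proof.* Put $a=\ln n/\ln W$, so that $8\le a\le W^\alpha$. Take $M=W^\kappa$ with $2\alpha<\kappa<1$. Then $a^2/M\to0$.

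For the lower bound let $r=\lceil2a/(1-\kappa)\rceil$. For large $W$, the right side of (13) is at most $nW^{-3(1-\kappa)r/4}\le n^{-1/2}$. Outside that event, Lemma 1 and (5) give

$$
\Delta\ge u/r-1024\,d^2r/M\ge u/(2r).
$$

For the upper bound take the cube of Theorem 1(c) with $\ell=\lfloor(a/8)^{1/d}\rfloor$. It has $j=\ell^d$ sites, with $2^{-d}a/8\le j\le a/8$.

Require $|v_x-v_0|\le u/j^2$ on this cube, and require its outer neighbors to be nonresonant. For large $W$, each site of the cube meets its condition with probability at least $W^{-2}$. Each of the at most $2dj$ neighbors does so with probability at least $\frac12$. The whole event thus has probability at least $W^{-3j}\ge n^{-3/8}$.

There are at least $n^{1/2}$ independent placements, so one succeeds with probability at least $1-\exp(-n^{1/8})$. Then (3) and (6) give $\Delta\le(K+4)u/j+64\,d^2j/M$, which is $O(u/a)$. ∎

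### C. The thermodynamic limit

We now fix $W$ and $\mu$, let the cubes increase to $\mathbb Z^d$, and put $\overline\Delta=\limsup_L\Delta$. The argument uses rare regions, as in the theory of random spectra [13] and of disordered bosons [14]. Lemma 2 supplies control of the interacting state inside such a region.

An infinite-volume ground state is a state $\omega$ with $\omega(A^\dagger[H,A])\ge0$ for all local $A$.

**Theorem 5.** The following statements hold almost surely.

(a) Let $W>0$ and $\epsilon\in[-W/2,W/2]$. The clean model with site energy $\epsilon$ has an infinite-volume ground state $\omega$ such that

$$
\omega(A^\dagger[H,A])\ge\tfrac12\overline\Delta\;\omega(A^\dagger A)\qquad\text{for all odd local }A. \tag{14}
$$

In this sense disorder never raises the gap above its clean value.

(b) If $|\mu+2d+E_b/2|<W/2$, then $\overline\Delta\le E_b$. For $d\ge3$ and $u\le u_c$ this means $\Delta\to0$.

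(c) As $W\to\infty$, both $\liminf_L\Delta$ and $\overline\Delta$ tend to $g_\infty$.

*Proof.* (a) Almost surely, for every $\epsilon$ and $j$ there is a cube $Q_j$ of side $j$ on which $|\epsilon_x-\epsilon|\le1/j$. It suffices to check this for rational $\epsilon$, using independent disjoint cubes.

Choose samples $\Lambda_j\supset Q_j$ whose gaps $\Delta_j$ tend to $\overline\Delta$. Their ground states $\Psi_j$ satisfy

$$
\langle A^\dagger[H,A]\rangle=\langle A\Psi_j|H-E_0|A\Psi_j\rangle .
$$

This is nonnegative for every $A$, and it is at least $\frac12\Delta_j\|A\Psi_j\|^2$ for odd $A$. Translate the center of $Q_j$ to the origin and take a weakly convergent subsequence of states. The limit is a ground state of the clean model and obeys (14).

(b) Take $\epsilon=\mu+2d+E_b/2+\delta$, with $\delta>0$ small enough that $|\epsilon|<W/2$. For large $j$ we have $e_2(Q_j)\ge\delta$. Lemma 2 then gives $H_{Q_j}\ge\frac\delta2\hat N_{Q_j}$.

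Leaving $Q_j$ empty shows that $E_0(\Lambda_j)\le E_0(\Lambda_j\setminus Q_j)$. The hopping across the boundary of $Q_j$ has norm at most $4dj^{d-1}$. Hence

$$
\langle\hat N_{Q_j}\rangle\le8dj^{d-1}/\delta .
$$

The mean density in $Q_j$ is therefore $O(1/j)$. So $Q_j$ contains a subcube, with side tending slowly to infinity, whose mean particle number tends to zero. Centering the construction in (a) on these subcubes makes $\omega$ the vacuum.

Insert $A=c^\dagger_\uparrow(\phi)$ in (14) and minimize over finitely supported $\phi$. This gives $\overline\Delta/2\le\epsilon-\mu-2d=E_b/2+\delta$. Let $\delta\to0$.

(c) The bound $\Delta\ge g_\infty$ always holds. For fixed large $W$, a good translate as in Theorem 3 almost surely exists in all sufficiently large samples. Hence (12) bounds $\overline\Delta$. Let $W\to\infty$, then $\delta\to0$, and then $k\to\infty$. ∎

The trial operator in (b) adds a single electron. The low-lying odd states found there therefore carry weight in the local tunneling spectrum.

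## VI. Conclusions

At strong disorder the coupling energy of Cooper pairs is the gap of the least strongly bound resonant cluster in the sample. This gives the staircase $g_1\ge g_2\ge\dots$, together with the limiting distribution at every crossover.

For the parameters $d=2$ and $U=-4$ of [3,6], the first two steps are $4$ and $2\sqrt2$. At half filling and $W>4+E_b$, the thermodynamic gap is at most $E_b$. The weak-coupling formula $E_b\simeq64e^{-8\pi/u}$ puts this at about $0.12$. The enhancement by disorder is thus real, but size independence holds only along each plateau.

In three dimensions the strongly disordered system has no hard gap for $u\le u_c$. At large $u$ it does have one: Lemma 3 with single-site blocks gives $g_\infty\ge u-32d$, a cruder form of Grover's bound [10].

The results concern fixed chemical potential rather than fixed particle number, and they do not address the decay of pair correlations. We have not proved the logarithmic lower bound at fixed $W$ for arbitrarily large $n$. Whether $g_\infty$ vanishes at weak attraction in two dimensions also remains open.
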